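\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nuav}{\nu_{\mathrm{av}}}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of quantitative global-local mixing]
{A short proof of quantitative global-local mixing for accessible skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giulietti, Hammerlindl and Ravotti
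on the speed of global-local mixing for accessible $\R$-extensions of
subshifts of finite type. We condition the Gibbs measure on the symbols
outside many short, distant windows. The characteristic function of a
Birkhoff sum then becomes a product, up to a negligible error, and
accessibility bounds each factor. The argument takes place on the two-sided
shift and uses no twisted transfer operators. It also removes the tightness
assumption on the global observable.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A skew product which acts by translations on its fibers has no expansion
along them, so any mixing in that direction has to be supplied by the base.
A geometric condition under which this happens is \emph{accessibility}, the
possibility of joining any two points by a chain of stable and unstable
sets. For compact group extensions of hyperbolic systems, the link between
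such chains and superpolynomial decay of correlations was established by
Dolgopyat \cite{Dol2}, following his work on flows \cite{Dol1}.

When the fiber is $\R$, the natural invariant measure is infinite, and there
are several notions of mixing. \emph{Global-local mixing}, due to Lenci
\cite{Len}, pairs an integrable observable with a bounded one that has an
average over the whole space. Giulietti, Hammerlindl and Ravotti
\cite[Theorem 3.9]{GHR} proved a quantitative form of it for accessible
$\R$-extensions of subshifts of finite type: up to a superpolynomially small
error, the correlation at time $n$ is bounded by the spectral mass of the
global observable at non-zero frequencies below $n^{-1/2+\ep}$.

Their proof passes to a one-sided shift, which requires modifying the
cocycle, both observables and the notion of accessibility. It then estimates
twisted transfer operators, by Dolgopyat's method at high frequencies and by
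analytic perturbation theory at low ones. We know of no other proof. The
sequel \cite{GHR2} builds on the same estimates, and recent work on related
extensions, such as \cite{PoZh, CaFe}, also goes through twisted operators.

In this paper, we prove the theorem without any of these steps. We freeze
all symbols except those in about $n^{1-\ep}$ evenly spaced windows of
logarithmic length, and we make two observations.
\begin{enumerate}
\item A closed chain of stable and unstable sets can be copied into a single
window, whatever the symbols outside it. Accessibility thus forces a
definite amount of cancellation in \emph{every} window.
\item Distant windows are almost independent, and their contributions to a
Birkhoff sum almost add. The cancellations therefore multiply.
\end{enumerate}
One estimate then covers all frequencies from $n^{-1/2+\ep}$ up to a positive
power of $n$. Besides Baire's theorem, we use two classical properties of
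the Gibbs measure, neither of which involves the cocycle: exponential mixing
and the Dobrushin--Lanford--Ruelle (DLR) equations.

\subsection{Local limit theorems and other sources}

Bounding a characteristic function by conditioning outside a sparse set of
sites is a classical device in local limit theorems for Gibbs random fields;
see Dobrushin and Tirozzi \cite{DoTi}, Campanino, Capocaccia and Tirozzi
\cite{CCT}, and, for a recent account, Procacci and Scoppola \cite{PrSc}.
Our second observation adapts their idea. These works concern lattice-valued
spins, for which only bounded frequencies matter; here the windows must grow
with the frequency.

Measuring cancellation by comparing two paths with the same ends is also the
idea behind the hexagons of Dolgopyat and Sarig \cite{DoSa} for Markov
chains. For algebraic systems and bounded frequencies, blocking and
stable-unstable rectangles are used to estimate characteristic functions in
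\cite[Appendix C]{MLLT}. The principle that a rich set of stable-unstable
loops prevents phases from aligning is Dolgopyat's \cite{Dol1, Dol2}.
Finally, we take from \cite{GHR} the Fourier expression for the correlations,
the treatment of frequencies below $n^{-1/2+\ep}$, and the idea of making
accessibility uniform by Baire's theorem. No result of the papers mentioned
so far is used in the proof.

\subsection{Outline of the paper}

Section \ref{sec:setup} contains the definitions and the statement, Theorem
\ref{thm:main}. In Section \ref{sec:gibbs}, we collect what we need about
the base. The two observations above are proved in Sections \ref{sec:cancel}
and \ref{sec:factor}, and they are combined in Section \ref{sec:proof}.
Appendix \ref{sec:app} recalls how the DLR equations follow from the usual
construction of Gibbs measures.

\section{Setup and main result}\label{sec:setup}

Let $\Sigma$ be the set of two-sided sequences over a finite alphabet allowed
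by a given transition matrix, and assume that the shift
$(\sigma x)_i = x_{i+1}$ is topologically mixing. For a parameter
$0<\theta<1$, we use the distance
\[
d(x,y) = \theta^{\min\{|i| \,:\, x_i \neq y_i\}},
\]
and $|g|_\theta$ denotes the Lipschitz constant of a function $g$. Fix
H\"older functions $u, f \colon \Sigma \to \R$, and let $\mu$ be the
invariant Gibbs probability measure with potential $u$, see \cite{Bow, PaPo}.
The map
\begin{equation}\label{eq:F}
F \colon \Sigma\times\R \to \Sigma\times\R, \qquad
F(x,r) = (\sigma x, r+f(x))
\end{equation}
preserves $\nu = \mu\times\Leb$. Its iterates are
$F^n(x,r) = (\sigma^n x, r+f_n(x))$, where
$f_n = \sum_{j=0}^{n-1} f\circ\sigma^j$.

\subsection{Accessibility}

We call $(x,y)$ a \emph{stable pair} if $x_i=y_i$ for all large $i$, an
\emph{unstable pair} if $x_{-i}=y_{-i}$ for all large $i$, and a
\emph{homoclinic pair} if both hold. For a H\"older function $g$, set
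\[
\Delta^+_g(x,y) = \sum_{j\geq 0}\big(g(\sigma^j y)-g(\sigma^j x)\big),
\qquad
\Delta^-_g(x,y) = \sum_{j<0}\big(g(\sigma^j y)-g(\sigma^j x)\big)
\]
on stable and unstable pairs respectively, and
$\Delta_g = \Delta_g^+ + \Delta_g^-$ on homoclinic pairs. The series converge
geometrically. All three functions satisfy the cocycle identity
$\Delta(x,y)+\Delta(y,z)=\Delta(x,z)$, and
$\Delta_g(\sigma x,\sigma y)=\Delta_g(x,y)$.

A \emph{stable step} in $\Sigma\times\R$ goes from $(x,r)$ to
$(y, r-\Delta_f^+(x,y))$, where $(x,y)$ is a stable pair. An \emph{unstable
step} goes from $(x,r)$ to $(y,r+\Delta_f^-(x,y))$, where $(x,y)$ is an
unstable pair. As in \cite{GHR}, $F$ is \emph{accessible} if any two points
of $\Sigma\times\R$ are joined by finitely many such steps.

\subsection{The observables}

\begin{definition}[Good observables]
The class $\mathscr{L}$ of \emph{good local observables} consists of the
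functions $\psi\colon\Sigma\times\R\to\C$ such that each $\psi(x,\cdot)$ is a
Schwartz function and $x\mapsto\psi(x,\cdot)$ is H\"older for every Schwartz
seminorm. The class $\mathscr{G}$ of \emph{good global observables} consists
of the functions
\[
\Phi(x,r) = \int_\R e^{-\ii r\xi}\diff\eta_x(\xi),
\]
where each $\eta_x$ is a finite complex Borel measure and $x\mapsto\eta_x$ is
H\"older for the total variation norm.
\end{definition}

The mean of $e^{-\ii r\xi}$ over $r\in[-R,R]$ is bounded by $1$ in modulus,
and it tends to $0$ as $R\to\infty$ unless $\xi=0$. By dominated convergence,
every $\Phi\in\mathscr{G}$ has the average
\begin{equation}\label{eq:av}
\nuav(\Phi) := \lim_{R\to\infty}\frac{1}{2R}
\int_{\Sigma\times[-R,R]}\Phi\diff\nu
= \int_\Sigma \eta_x(\{0\})\diff\mu(x).
\end{equation}
The same computation for the measures
$e^{-\ii\xi f_n(x)}\diff\eta_{\sigma^n x}(\xi)$ gives
$\nuav(\Phi\circ F^n)=\nuav(\Phi)$. The correlations are
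therefore\footnote{The conjugate in the last term is omitted in \cite{GHR}.
It is needed when $\psi$ is not real, as one sees by taking $\Phi=1$.}
\[
\cov(\Phi\circ F^n,\psi)
= \nu\big((\Phi\circ F^n)\,\overline{\psi}\big)
- \nuav(\Phi)\,\nu(\overline{\psi}).
\]

\subsection{Statement of the main result}

Writing $|\eta_x|$ for the variation of $\eta_x$, we measure the low
frequencies of $\Phi$ by
\[
\LF(\Phi,r) = \int_\Sigma |\eta_x|\big((-r,r)\setminus\{0\}\big)\diff\mu(x).
\]

\begin{theorem}[Quantitative global-local mixing]\label{thm:main}
Let the skew product \eqref{eq:F} be accessible. Given $\psi\in\mathscr{L}$,
$\Phi\in\mathscr{G}$, $k\in\N$ and $\ep>0$, there is $C>0$ such that
\[
|\cov(\Phi\circ F^n,\psi)| \leq
C\Big(\LF\big(\Phi,n^{-\frac12+\ep}\big)+n^{-k}\Big)
\qquad\text{for all } n\geq1.
\]
\end{theorem}

This is \cite[Theorem 3.9]{GHR} without two of its hypotheses, namely that
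$\int f\diff\mu=0$ and that the measures $|\eta_x|$ have uniformly
polynomially small tails.

Increasing $\theta$ changes neither the hypotheses nor the conclusion. From
now on we may thus assume that $u$, $f$, $x\mapsto\eta_x$ and
$x\mapsto\psi(x,\cdot)\in L^1(\R)$ are Lipschitz.

\section{Gibbs measures and homoclinic pairs}\label{sec:gibbs}

In this section, we state the two classical facts about $\mu$ and prove an
elementary estimate on $\Delta_g^{\pm}$. The first fact is
\cite[Theorem 1.26]{Bow}.

\begin{lemma}[Exponential mixing]\label{lem:mixing}
For Lipschitz functions $g,h\colon\Sigma\to\C$, the difference
$\mu(g\cdot h\circ\sigma^n)-\mu(g)\mu(h)$ tends to zero exponentially fast as
$n\to\infty$.
\end{lemma}

The second describes $\mu$ conditioned on all but finitely many symbols. For
a finite set $\Lambda\subset\Z$ and $z\in\Sigma$, we define a finite set and
a probability vector on it by
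\[
\Sigma_\Lambda(z) = \{x\in\Sigma : x_i=z_i \text{ for all } i\notin\Lambda\},
\qquad
p_{\Lambda,z}(x) =
\frac{e^{\Delta_u(z,x)}}{\sum_{y\in\Sigma_\Lambda(z)}e^{\Delta_u(z,y)}}.
\]
When $\Lambda=\{-m,\dots,m\}$, we write $\Sigma_m(z)$ and $p_{m,z}$.

\begin{lemma}[DLR equations]\label{lem:DLR}
For every finite $\Lambda\subset\Z$ and every continuous
$G\colon\Sigma\to\C$,
\[
\int_\Sigma G\diff\mu
= \int_\Sigma\ \sum_{x\in\Sigma_\Lambda(z)}p_{\Lambda,z}(x)\,G(x)\diff\mu(z).
\]
\end{lemma}

In statistical mechanics this is the definition of a Gibbs measure. That it
holds for equilibrium states is the Lanford--Ruelle theorem \cite{LaRu, Rue};
see also Appendix \ref{sec:app}.

The next lemma says that $\Delta_g^\pm$ hardly depends on distant symbols.
It will be used once for each of our two observations.

\begin{lemma}[Locality]\label{lem:local}
Let $g$ be Lipschitz and let $m,\ell\geq0$. Suppose that $x_i=x'_i$ and
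$y_i=y'_i$ for $|i|<\ell$. If $x_i=y_i$ and $x'_i=y'_i$ for all $i>m$, then
\[
|\Delta_g^+(x,y)-\Delta_g^+(x',y')|
\leq \frac{4|g|_\theta}{1-\theta}\,\theta^{(\ell-m)/2}.
\]
If instead $x_i=y_i$ and $x'_i=y'_i$ for all $i<-m$, the same bound holds for
$\Delta_g^-$.
\end{lemma}

\begin{proof}
In both cases, the $j$-th term of the difference is
\[
g(\sigma^jy)-g(\sigma^jx)-g(\sigma^jy')+g(\sigma^jx').
\]
Grouping $x$ with $y$ and $x'$ with $y'$ bounds it by
$2|g|_\theta\theta^{|j|-m}$. Grouping $x$ with $x'$ and $y$ with $y'$ bounds
it by $2|g|_\theta\theta^{\ell-|j|}$. Use the first bound for
$|j|\geq(\ell+m)/2$ and the second otherwise, and sum the two geometric
series.
\end{proof}

\section{From accessibility to cancellations}\label{sec:cancel}

In this section, we study the characteristic function of a single window,
\[
\chi_{m,z}(\xi)
= \sum_{x\in\Sigma_m(z)}p_{m,z}(x)\,e^{-\ii\xi\Delta_f(z,x)}.
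\]
This is the only place where accessibility is used.

\begin{proposition}\label{prop:cancel}
If $F$ is accessible, there are $c,K>0$ such that
\[
|\chi_{m,z}(\xi)| \leq \exp\big(-e^{-Km}\min\{1,\xi^2\}\big)
\]
for all $z\in\Sigma$, $m\geq1$ and $\xi\in\R$ with
$\max\{1,|\xi|\}\,\theta^{m/2}\leq c$.
\end{proposition}

We first show that every real number can be approximately realized inside
any window.

\begin{lemma}\label{lem:loop}
Let $F$ be accessible. For every $t\in\R$ there is $N\in\N$ with the
following property. For all $z\in\Sigma$ and $m\geq1$, the number $t$ is
within $N\theta^{m/2}$ of a sum of at most $N$ terms of the form
$\Delta_f(x,y)$ with $x,y\in\Sigma_m(z)$.
\end{lemma}

\begin{proof}
Pick $x^0\in\Sigma$ and join $(x^0,0)$ to $(x^0,t)$ by stable and unstable
steps, lying over the points $x^0,x^1,\dots,x^P=x^0$. Partition
$\{1,\dots,P\}$ into the set $S$ of stable steps and the set $U$ of unstable
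steps. Then
\begin{equation}\label{eq:height}
t = \sum_{a\in U}\Delta_f^-(x^{a-1},x^a)
- \sum_{a\in S}\Delta_f^+(x^{a-1},x^a).
\end{equation}
Choose $m_0\geq0$ such that $x^{a-1}$ and $x^a$ agree at all $i>m_0$ when
$a\in S$, and at all $i<-m_0$ when $a\in U$. By topological mixing, there is
$q\geq1$ such that, for any two symbols $\alpha,\beta$, we can fix an allowed
word $w(\alpha,\beta)$ of length $q+1$ which starts with $\alpha$ and ends
with $\beta$. For $m\leq m_0+q$ the empty sum works, provided that
$N\geq|t|\theta^{-(m_0+q)/2}$. We may thus assume that $\ell:=m-q>m_0$.

Define $y^a\in\Sigma_m(z)$ to agree with $x^a$ for $|i|\leq\ell$ and with $z$
for $|i|\geq m$, and to read $w(z_{-m},x^a_{-\ell})$ on $[-m,-\ell]$ and
$w(x^a_\ell,z_m)$ on $[\ell,m]$. Then $y^P=y^0$. Since the connecting words
depend only on their end symbols, $y^{a-1}$ and $y^a$ still agree at all
$i>m_0$ when $a\in S$, and at all $i<-m_0$ when $a\in U$. Applying Lemma
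\ref{lem:local} to each term of \eqref{eq:height}, we get
\[
t = \sum_{a\in U}\Delta_f^-(y^{a-1},y^a)
- \sum_{a\in S}\Delta_f^+(y^{a-1},y^a) + O(\theta^{m/2}),
\]
with a constant independent of $z$ and $m$. Now all the pairs $(y^{a-1},y^a)$
are homoclinic, so the cocycle identity gives
$\sum_{a=1}^P\Delta_f^+(y^{a-1},y^a)=0$. Adding this to the right-hand side
yields
\[
t = \sum_{a\in U}\Delta_f(y^{a-1},y^a)+O(\theta^{m/2}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
Let
$\kappa_{m,z}(\xi)=\max_{x,y\in\Sigma_m(z)}|e^{\ii\xi\Delta_f(x,y)}-1|$, and
for $N\geq1$ consider the closed set
\[
E_N = \big\{t\in\R : |e^{\ii\xi t}-1|
\leq N\big(\kappa_{m,z}(\xi)+|\xi|\theta^{m/2}\big)
\text{ for all } z,m,\xi\big\}.
\]
The function $t\mapsto|e^{\ii\xi t}-1|$ is subadditive and at most $|\xi t|$,
so Lemma \ref{lem:loop} shows that these sets cover $\R$. By Baire's theorem,
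some $E_N$ contains an interval $[t_0,t_0+\tau]$ with $0<\tau\leq1$. Given
$\xi$, put $s=\tau/\max\{1,|\xi|\}$. Then $t_0$ and $t_0+s$ lie in $E_N$, and
$|\xi s|=\tau\min\{1,|\xi|\}\leq1$. Hence
\[
\frac{\tau}{2}\min\{1,|\xi|\}
\leq \big|e^{\ii\xi(t_0+s)}-e^{\ii\xi t_0}\big|
\leq 2N\big(\kappa_{m,z}(\xi)+|\xi|\theta^{m/2}\big).
\]
Set $c=\tau/(8N)$. The assumption on $m$ and $\xi$ gives
$|\xi|\theta^{m/2}\leq c\min\{1,|\xi|\}$, and so
\begin{equation}\label{eq:kappa}
\kappa_{m,z}(\xi)\geq c\min\{1,|\xi|\}.
\end{equation}

The set $\Sigma_m(z)$ has $e^{O(m)}$ elements, and any two of them satisfy
\[
|\Delta_u(x,y)|\leq|u|_\theta\sum_{j\in\Z}\theta^{\max\{0,|j|-m\}}=O(m).
\]
Thus $p_{m,z}\geq e^{-K_0m}$ for some $K_0>0$ independent of $z$ and $m$.
Expanding the square and keeping one pair which realizes
$\kappa_{m,z}(\xi)$, we obtain from \eqref{eq:kappa}
\begin{align*}
1-|\chi_{m,z}(\xi)|^2
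&= \frac12\sum_{x,y\in\Sigma_m(z)}p_{m,z}(x)\,p_{m,z}(y)\,
\big|e^{\ii\xi\Delta_f(x,y)}-1\big|^2\\
&\geq \frac{c^2}{2}\,e^{-2K_0m}\min\{1,\xi^2\}.
\end{align*}
Since $|\chi|\leq\exp(-\frac12(1-|\chi|^2))$, the result follows with
$K=2K_0+\log(4/c^2)$.
\end{proof}

\section{Factorization}\label{sec:factor}

In this section, we show that distant windows decouple. Let $m,L,n$ be
integers such that
\begin{equation}\label{eq:param}
m\geq1,\qquad L\geq4m,\qquad n\geq2L,\qquad \rho:=n\theta^{L/4}\leq1.
\end{equation}
We place $J=\lfloor n/L\rfloor-1$ windows at spacing $L$, namely
\[
W_j=\{jL-m,\dots,jL+m\}\quad(1\leq j\leq J),
\qquad \Lambda=W_1\cup\dots\cup W_J.
\]
As $\Lambda\subset[L-m,\,n-L+m]$ and $\theta^{L-m}\leq\rho$, every
$x\in\Sigma_\Lambda(z)$ satisfies
\begin{equation}\label{eq:ends}
d(\sigma^{-i}x,\sigma^{-i}z)\leq\rho\,\theta^i
\quad\text{and}\quad
d(\sigma^{n+i}x,\sigma^{n+i}z)\leq\rho\,\theta^i
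\qquad\text{for all } i\geq0.
\end{equation}

\begin{proposition}\label{prop:factor}
Assume \eqref{eq:param}. For all $z\in\Sigma$ and $\xi\in\R$,
\[
\sum_{x\in\Sigma_\Lambda(z)}p_{\Lambda,z}(x)\,e^{-\ii\xi f_n(x)}
= e^{-\ii\xi f_n(z)}\prod_{j=1}^J\chi_{m,\sigma^{jL}z}(\xi)
+ O\big((1+|\xi|)\rho\big),
\]
where the implied constant depends only on $\theta$, $u$ and $f$.
\end{proposition}

\begin{proof}
For $x\in\Sigma_\Lambda(z)$, let $x^j$ agree with $x$ on $W_j$ and with $z$
elsewhere. No two windows are adjacent, so they can be filled independently:
the map $x\mapsto(x^1,\dots,x^J)$ is a bijection from $\Sigma_\Lambda(z)$
onto $\prod_j\Sigma_{W_j}(z)$.

Let $y^j\in\Sigma$ agree with $x$ on $W_1\cup\dots\cup W_j$ and with $z$
elsewhere, so that $y^0=z$ and $y^J=x$. In each of the pairs $(y^{j-1},y^j)$
and $(z,x^j)$, the two points differ only in $W_j$. Moreover, the two pairs
coincide at all $i$ with $|i-jL|<L-m$. After shifting by $\sigma^{jL}$, Lemma
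\ref{lem:local} with $\ell=L-m$ gives
$\Delta_g(y^{j-1},y^j)=\Delta_g(z,x^j)+O(\theta^{L/4})$ for $g\in\{u,f\}$.
Summing over $j$,
\begin{equation}\label{eq:add}
\Delta_g(z,x)=\sum_{j=1}^J\Delta_g(z,x^j)+O(\rho).
\end{equation}
We use \eqref{eq:add} with $g=u$ in both the numerator and the denominator of
$p_{\Lambda,z}$. Since $\rho\leq1$, this gives
\[
p_{\Lambda,z}(x)=(1+O(\rho))\prod_{j=1}^Jp_{W_j,z}(x^j).
\]
By \eqref{eq:ends}, we have $f_n(x)-f_n(z)=\Delta_f(z,x)+O(\rho)$. Hence
\eqref{eq:add} with $g=f$ gives
\[
e^{-\ii\xi f_n(x)}
= e^{-\ii\xi f_n(z)}\prod_{j=1}^Je^{-\ii\xi\Delta_f(z,x^j)}+O(|\xi|\rho).
\]
Multiply the last two formulas and sum over $(x^1,\dots,x^J)$. The errors are
weighted by a probability vector, so they add up to $O((1+|\xi|)\rho)$. In
the main term, the sum over $x^j$ equals $\chi_{m,\sigma^{jL}z}(\xi)$, by the
shift invariance of $\Delta_u$ and $\Delta_f$.
\end{proof}

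\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since $\LF(\Phi,\cdot)$ is non-decreasing, we may assume $\ep<1/2$. It
suffices to treat large $n$. In this section, implied constants may depend on
the system and on $\Phi,\psi,k,\ep$, but not on $n$, on $\xi$, or on points
of $\Sigma$.

\subsection{Step 1: an expression for the correlations}

Let $\Psi(x,\xi)=\int_\R e^{-\ii r\xi}\,\overline{\psi(x,r)}\diff r$. Each
Schwartz seminorm of $\psi(x,\cdot)$ is bounded on $\Sigma$, and
$x\mapsto\psi(x,\cdot)$ is Lipschitz into $L^1(\R)$. Hence, for every fixed
$b\geq0$,
\begin{equation}\label{eq:Psi}
\Psi(x,\xi)=O\big((1+|\xi|)^{-b}\big)
\qquad\text{and}\qquad
\Psi(x,\xi)-\Psi(y,\xi)=O(d(x,y)).
\end{equation}
In total variation norm, we also have
\begin{equation}\label{eq:eta}
\|\eta_x\|=O(1)
\qquad\text{and}\qquad
\|\eta_x-\eta_y\|=O(d(x,y)).
\end{equation}
For a Borel set $B\subset\R$, define
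\[
G_B(x)=\int_Be^{-\ii\xi f_n(x)}\,\Psi(x,\xi)\diff\eta_{\sigma^nx}(\xi),
\qquad
I_n(B)=\int_\Sigma G_B\diff\mu.
\]
The function $G_B$ is continuous, by \eqref{eq:Psi}, \eqref{eq:eta} and
dominated convergence. For each $x$, Fubini's theorem gives
\[
\int_\R\Phi(\sigma^nx,r+f_n(x))\,\overline{\psi(x,r)}\diff r=G_\R(x),
\]
so that $\nu((\Phi\circ F^n)\,\overline\psi)=I_n(\R)$. With $K$ as in
Proposition \ref{prop:cancel}, let $\delta=\ep|\log\theta|/(8K)$. We split
$\R$ into $\{0\}$ and the three sets
\begin{gather*}
B_{\mathrm{low}}=\{0<|\xi|<n^{-\frac12+\ep}\},\qquad
B_{\mathrm{mid}}=\{n^{-\frac12+\ep}\leq|\xi|\leq n^\delta\},\\
B_{\mathrm{high}}=\{|\xi|>n^\delta\}.
\end{gather*}

\subsection{Step 2: zero, low and high frequencies}

We apply Lemma \ref{lem:mixing} to the Lipschitz functions
$x\mapsto\Psi(x,0)$ and $x\mapsto\eta_x(\{0\})$. By \eqref{eq:av}, it gives
\[
I_n(\{0\})=\nuav(\Phi)\,\nu(\overline\psi)+O(n^{-k}).
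\]
Since $\Psi$ is bounded and $\mu$ is invariant,
$I_n(B_{\mathrm{low}})=O(\LF(\Phi,n^{-\frac12+\ep}))$. Taking $b=k/\delta$ in
\eqref{eq:Psi} gives $I_n(B_{\mathrm{high}})=O(n^{-k})$.

\subsection{Step 3: intermediate frequencies}

It remains to show that $I_n(B)=O(n^{-k})$ for $B=B_{\mathrm{mid}}$. We use
the windows of Section \ref{sec:factor} with
\[
m=\Big\lfloor\frac{\ep}{2K}\log n\Big\rfloor,
\qquad L=\lceil n^\ep\rceil.
\]
Then $e^{-Km}\geq n^{-\ep/2}$ and
$\theta^{m/2}\leq\theta^{-1/2}n^{-2\delta}$. For large $n$, the conditions
\eqref{eq:param} hold, we have $J\geq\frac12n^{1-\ep}$, and
$\max\{1,|\xi|\}\,\theta^{m/2}\leq c$ for all $\xi\in B$.

The observables hardly depend on the symbols in the windows. Indeed, by
\eqref{eq:ends} with $i=0$, \eqref{eq:Psi} and \eqref{eq:eta}, every
$x\in\Sigma_\Lambda(z)$ satisfies
\[
G_B(x)=\int_Be^{-\ii\xi f_n(x)}\,\Psi(z,\xi)\diff\eta_{\sigma^nz}(\xi)
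+O(\rho).
\]
Lemma \ref{lem:DLR} therefore gives
\[
I_n(B)=\int_\Sigma\int_B
\Big(\sum_{x\in\Sigma_\Lambda(z)}p_{\Lambda,z}(x)\,e^{-\ii\xi f_n(x)}\Big)
\Psi(z,\xi)\diff\eta_{\sigma^nz}(\xi)\diff\mu(z)+O(\rho).
\]
We bound the inner sum by Propositions \ref{prop:factor} and
\ref{prop:cancel}, and obtain
\begin{equation}\label{eq:final}
|I_n(B)|\leq C\sup_{\xi\in B}
\Big(\exp\big(-Je^{-Km}\min\{1,\xi^2\}\big)+(1+|\xi|)\rho\Big).
\end{equation}
For $\xi\in B$, we have
\[
Je^{-Km}\min\{1,\xi^2\}
\geq\tfrac12\,n^{1-\ep}\,n^{-\ep/2}\,n^{-1+2\ep}=\tfrac12\,n^{\ep/2}
\]
and $(1+|\xi|)\rho\leq2n^{1+\delta}\theta^{n^\ep/4}$. Both terms in
\eqref{eq:final} are thus $O(n^{-k})$, and Theorem \ref{thm:main} is proved.
\qed

\begin{remark}
The threshold $n^{-1/2+\ep}$ can be lowered to $An^{-1/2}\log n$, for
$n\geq2$ and a constant $A$ independent of $n$. Indeed, Step 3 applies
unchanged to the subset $\{1<|\xi|\leq n^\delta\}$ of $B_{\mathrm{mid}}$. For
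$B=\{An^{-1/2}\log n\leq|\xi|\leq1\}$, fix $m\geq1$ with $\theta^{m/2}\leq c$
and take $L=\lceil4(k+1)\log n/|\log\theta|\rceil$. Then $\rho\leq n^{-k}$,
and \eqref{eq:final} holds for large $n$ by the same argument. Since $J$ is
of order $n/\log n$, we have $Je^{-Km}\xi^2\geq k\log n$ on $B$ once $A$ is
large enough.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:DLR}}\label{sec:app}

The standard construction of $\mu$, see \cite[Chapters 1--3]{PaPo}, provides
a \emph{normalized} potential. This is a H\"older function $v$ of the symbols
$(x_i)_{i\geq0}$ such that $u-v=h\circ\sigma-h+\mathrm{const}$ with $h$
continuous, and such that $e^{v(x)}$ is the conditional probability under
$\mu$ of $x_0$ given $(x_i)_{i>0}$. The coboundary telescopes, so
$\Delta_u=\Delta_v$ on homoclinic pairs.

By invariance and the chain rule, the conditional probability of
$x_{-N},\dots,x_N$ given $(x_i)_{i>N}$ is $\exp\sum_{|j|\leq N}v(\sigma^jx)$.
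Suppose that $G$ depends on finitely many coordinates, and take $N$ so large
that these coordinates and $\Lambda$ lie in $(-N,N)$. Conditioning on the
symbols at all $i\geq-N$ with $i\notin\Lambda$, we obtain the identity of
Lemma \ref{lem:DLR}, with $p_{\Lambda,z}$ replaced by the probability vector
on $\Sigma_\Lambda(z)$ proportional to
\[
\exp\sum_{|j|\leq N}\big(v(\sigma^jx)-v(\sigma^jz)\big).
\]
As $N\to\infty$, this vector converges to $p_{\Lambda,z}$ uniformly in $z$,
which proves the identity for such $G$. Every continuous function is a
uniform limit of functions of finitely many coordinates, so the general case
follows. \qed

\end{document}
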